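# The full tower of quantum correlators and the classification of binary QFT algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** J.-S. Park constructed the quantum correlators of levels zero and one for binary QFT algebras and predicted a tower of higher levels. We construct the whole tower, with no assumption on the anomaly. The $n$-fold correlators of level $k$ are governed by a polynomial in $\hbar$ of degree at most $n-2-k$, and this bound is optimal. The tower determines the algebra up to quasi-isomorphism, and every tower occurs. For semi-free algebras, the tower and the free energy decide physical equivalence.

## 1. Introduction

### 1.1 Background

A Batalin–Vilkovisky quantization produces a graded commutative algebra $C$ and a differential $K$ on $C[[\hbar]]$ whose failure to be a derivation is controlled by powers of $\hbar$. Park [P] calls such a structure a *binary QFT algebra*. These are Kravchenko's commutative $BV_\infty$-algebras [Kr], with $\hbar$ in degree zero. Their morphisms, found independently by Bandiera [Ban], are the cochain maps whose $n$th cumulant is divisible by $\hbar^{n-1}$.

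Let $H$ be the cohomology of the classical limit of $K$. Transferring $K$ to $H[[\hbar]]$ gives a differential $\kappa$, the *anomaly*. Park's main theorem [P, Theorem 1.1] assumes $\kappa=0$. It factors the $n$-fold correlation functions through a map $\pi_n:S^nH\to H[\hbar]$ of degree at most $n-2$ in $\hbar$. The leading coefficients make $H$ a formal flat $F$-manifold. These are the correlators of *level zero*.

Park also solves a master equation of level one, and he solves both equations for $\kappa\ne0$. He predicts correlators at every level and leaves their construction open [P, §1.2]. He shows that physically equivalent theories have isomorphic correlation functions, but does not address the converse.

The closest later results are due to Bandiera and Wen. Bandiera [Ban] proves a transfer theorem for these algebras along contractions that respect the product in a suitable sense. Wen [W] proves that a quasi-isomorphism identifies the associated Frobenius manifolds, assuming degeneration, a compatible pairing and a good basis.

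There is also an operadic theory, which grew out of [BK]. Drummond-Cole and Vallette [DV], building on [GTV], transfer a dg BV-algebra to its cohomology without losing its homotopy type. Under degeneration they obtain a homotopy hypercommutative algebra; see also [DSV1, DSV2, KMS]. Commutative $BV_\infty$-algebras enter that theory through a quasi-isomorphism of operads [CMW]. Those results concern operadic morphisms and a graded parameter $\hbar$. They do not treat Park's morphisms, homotopies or polynomial correlators.

Our method is to enlarge the ring of parameters. At level zero, the generating function $e^{-\Theta/\hbar}$ has coefficients in a power series ring. We allow brackets among the variables, so that the coefficients lie in a free Gerstenhaber algebra. The level is the number of brackets. After a rescaling by $\hbar$, the dual of this parameter algebra is again a binary QFT algebra, and it recovers $C$.

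Several ingredients are borrowed. The normalization by polar parts is Barannikov's [Bar]. Convolution exponentials, and the reading of solutions of the master equation as morphisms, come from [CL, BV, MV, Vo]. Our "models" are a strictly unital form of homotopy algebras over the Beilinson–Drinfeld operad, whose Koszul self-duality is proved in [CCN]. Encoding such structures on a cofree Lie coalgebra goes back to Tamarkin [T]. Lemma 4.2 adapts the usual obstruction argument for homotopy algebras [LH, Va].

### 1.2 The results

Work over a field $\Bbbk$ of characteristic zero. Write $H=\Bbbk1\oplus\bar H$, and fix a quantized retract $(f,h,s)$ of $C[[\hbar]]$ onto $H[[\hbar]]$ as in [P, §4.1]. For $0\le k\le n-1$ put
$$\mathcal G_{n,k}=\big(H^k(\mathrm{Conf}_n(\mathbb R^2))\otimes\bar H^{\otimes n}\big)_{S_n}.$$
For $k=0$ and $k=1$ these are $S^n\bar H$ and $S^{n-2}\bar H\otimes S^2\bar H$, the domains of Park's two levels with the unit removed.

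**Theorem 1.1.** *For every binary QFT algebra, anomalous or not, the master equation of all levels (Definition 3.1) has a unique normalized solution, given by an explicit recursion. It yields correlators $\Pi_n^{-k}:\mathcal G_{n,k}\to C[[\hbar]]$ and maps $\pi_n^{-k}:\mathcal G_{n,k}\to H[\hbar]$, of ghost number $-k$, such that for every quantum expectation $\mathfrak c$*
$$\mathfrak c\circ\Pi_n^{-k}=(\mathfrak c\circ f)\circ\pi_n^{-k}.$$
*The map $\pi_1^0$ is the inclusion of $\bar H$, and for $n\ge2$*
$$\deg_\hbar\pi_n^{-k}\le n-2-k .$$

Park's main theorem is the case $\kappa=0$, $k=0$. We call $\kappa$ together with all the $\pi_n^{-k}$ the *tower* of $C$. Abstract towers are defined in Definition 3.4. Their isomorphisms are changes of parameters with no poles in $\hbar$.

**Theorem 1.2.**

1. *Up to isomorphism, the tower does not depend on the retract. Two binary QFT algebras are connected by a zigzag of quasi-isomorphisms if and only if their towers are isomorphic. In that case both receive a quasi-isomorphism from one algebra, built explicitly from the tower.*
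2. *Every tower is isomorphic to the tower of a binary QFT algebra.*
3. *After inverting quasi-isomorphisms, the category of binary QFT algebras is equivalent to the category of models (Definition 2.3) with weak equivalences inverted.*

A *binary QFT* is an algebra $C$ with a morphism $\mathfrak c:C[[\hbar]]\to\Bbbk[[\hbar]]$. Two of them are *physically equivalent* if there is a homotopy equivalence $p$ with $\mathfrak c'p\simeq\mathfrak c$. The *free energy* $\mathcal F$ is defined by $e^{-\mathcal F/\hbar}=\mathfrak c(e^{-\Theta/\hbar})$, with $\Theta$ from the master equation.

Call $C$ *semi-free* if it is a free graded commutative algebra on a well-ordered set of generators, and the classical differential of each generator involves only earlier ones. Polynomial Landau–Ginzburg models are examples.

**Theorem 1.3.** *Two semi-free binary QFT algebras are homotopy equivalent if and only if their towers are isomorphic. Two semi-free binary QFTs are physically equivalent if and only if some isomorphism of their towers identifies their free energies up to homotopy. Both statements fail without semi-freeness.*

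Here a homotopy is polynomial in time on each argument and at each order in $\hbar$. This relaxes the uniform bound on the degree written in [P]; see §5.1. The other theorems do not use homotopies.

**Theorem 1.4.** *Let $n\ge2$ and $0\le k\le n-2$. There is an anomaly-free binary QFT algebra with $\dim H<\infty$ for which $\deg_\hbar\pi_n^{-k}=n-2-k$, for every retract and in every quasi-isomorphic algebra. There are also two non-isomorphic towers that differ only in $\pi_n^{-k}$.*

So the degree bound cannot be lowered, and no level can be dropped from Theorem 1.2.

### 1.3 Organization

In Sect. 2 we introduce the parameter algebras and models. In Sect. 3 we solve the master equation and prove Theorem 1.1. In Sect. 4 we rebuild an algebra from its tower and prove Theorem 1.2. Sect. 5 proves Theorem 1.3. Sect. 6 specializes to $\kappa=0$ and proves Theorem 1.4.

## 2. Binary QFT algebras and their models

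The purpose of this section is to define the quantum master equation with coefficients in a free Gerstenhaber algebra, and to express its solutions as morphisms.

### 2.1 Notation

Put $R=\Bbbk[[\hbar]]$, with $|\hbar|=0$. Spaces are $\mathbb Z$-graded, differentials have degree $1$, and the Koszul sign rule is in force. An operator on one factor of a tensor product keeps its name.

For a Laurent series $u$ in $\hbar$, write $u=u_-+u_+$, where $u_-$ collects the negative powers. We call $u$ *regular* if $u_-=0$ and *polar* if $u_+=0$. An $R$-linear complex $X[[\hbar]]$ is acyclic if and only if its reduction modulo $\hbar$ is acyclic. Hence quasi-isomorphisms are detected modulo $\hbar$.

A *pointed space* is a graded space with a decomposition $V=\Bbbk1\oplus\bar V$, where $|1|=0$. Pointed maps preserve $1$, and pointed differentials kill $1$. Neither has to preserve $\bar V$.

### 2.2 Binary QFT algebras

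We recall the definitions of [P, §2] in generating form. Below, $\theta$ is an element of degree zero with nilpotent coefficients in an auxiliary graded commutative algebra.

A *binary QFT algebra* is a unital graded commutative algebra $C$ with a pointed $R$-linear differential $K=\sum\hbar^iK^{(i)}$ on $C[[\hbar]]$. One requires that $1$ is not $K^{(0)}$-exact, and that the operations $\ell_n$ defined by
$$Ke^{-\theta/\hbar}=-\frac1\hbar\,e^{-\theta/\hbar}\sum_{n\ge1}\frac1{n!}\ell_n(\theta,\dots,\theta)\tag{2.1}$$
are regular. Regularity is equivalent to each $K^{(i)}$ being a differential operator of order at most $i+1$ [Ban, Introduction].

A pointed $R$-linear map $p:C[[\hbar]]\to C'[[\hbar]]$ of degree zero is *$\hbar$-compatible* if the operations $\psi_n$ defined by
$$p(e^{-\theta/\hbar})=\exp\Big(-\frac1\hbar\sum_{n\ge1}\frac1{n!}\psi_n(\theta,\dots,\theta)\Big)\tag{2.2}$$
are regular. A *morphism* $C\to C'$ is an $\hbar$-compatible cochain map. A *quantum expectation* is any pointed cochain map to $R$.

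If $C=S(P)$ is free, its standard coproduct gives a convolution product $*$ on maps $C\to C'$. The next lemma is Bandiera's comparison with the morphisms of [CL].

**Lemma 2.1.** *A pointed map $p:S(P)[[\hbar]]\to C'[[\hbar]]$ of degree zero is $\hbar$-compatible if and only if $\log_*p$ is divisible by $\hbar^{j-1}$ on $S^jP$ for every $j\ge1$.*

*Proof.* On $S^jP$, the map $\log_*p$ is $(-\hbar)^{j-1}\psi_j$ evaluated on generators. This gives necessity. For sufficiency, use the recursion for cumulants [P, §2.3; Ban]:
$$\psi_n(a_1,\dots,a_{n-1},bc)=-\hbar\,\psi_{n+1}(a_1,\dots,a_{n-1},b,c)+\sum_{I\sqcup J=[n-1]}\pm\,\psi(a_I,b)\,\psi(a_J,c).$$
For monomial arguments of positive length, induct on the total length minus the number of arguments. This number is smaller for every $\psi$ on the right. Finally, $\psi_n$ vanishes for $n\ge2$ when an argument is $1$. ♮

### 2.3 The parameter algebra

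For a pointed space $V$, let $F=F_V$ be the completed free unital Gerstenhaber algebra on $\bar V^*$, with bracket of degree $1$. Thus $F=\hat S(\mathfrak g)$, where $\mathfrak g$ is the completed free Lie algebra. We have
$$F=\prod_{n,k}F_{n,k},\qquad F_{n,k}\subset\hat S^{\,n-k}(\mathfrak g).$$
The *arity* $n$ counts generators and the *level* $k$ counts brackets. Write $F_+$ for the part of positive arity, $u_n$ for the arity $n$ component of $u$, and $O(n)$ for terms of arity at least $n$.

No finiteness is assumed. Duals carry their linearly compact topology, and maps between parameter algebras are continuous at each order in $\hbar$. The continuous dual of $F$ is $F^\vee=S(\mathfrak g^\vee)$, and $F\otimes X$ means $\mathrm{Hom}(F^\vee,X)$. For $V=H$, the space $F_{n,k}^\vee$ is $\mathcal G_{n,k}$ with its degree lowered by $k$. We allow Laurent coefficients whose pole order is finite in each arity.

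Let $x\in F_1\otimes\bar V$ be the tautological element, and put $Y=1-x/\hbar\in F\otimes V$.

Let $\Delta$ be the Chevalley–Eilenberg differential. It kills $1$ and $\mathfrak g$, and
$$\Delta(ab)=\Delta a\cdot b+(-1)^{|a|}a\,\Delta b+\{a,b\}.$$
It preserves arity, raises level by one, and is a derivation of the bracket. The homology of a free Lie algebra consists of the ground field and the generators. Therefore
$$(F_n,\Delta)\ \text{is acyclic for } n\ge2,\tag{2.3}$$
and so are $F_n^\vee$ and $F_n\otimes X$.

For pointed spaces $U,V$ and $\gamma=w\otimes1+\bar\gamma\in(F_{U,+}\otimes V)^0[[\hbar]]$, define the *substitution*
$$G_\gamma=e^{-w/\hbar}g:F_V\to F_U,$$
where $g$ is the $R$-linear morphism of Gerstenhaber algebras with $g(x)=\bar\gamma$. We call $\gamma$ its *symbol*. Its *linear part* is the pointed map $U[[\hbar]]\to V[[\hbar]]$ given by $\gamma_1$. Substitutions are closed under composition, and a substitution is invertible when its linear part is.

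For homogeneous $\varphi=u\otimes1+\bar\varphi\in(F_{U,+}\otimes V)[[\hbar]]$, define the operator with *symbol* $\varphi$ along $G_\gamma$ by
$$\partial^\gamma_\varphi=e^{-w/\hbar}\big(\zeta-\hbar^{-1}u\,g\big).$$
Here $\zeta$ is the $g$-derivation of both product and bracket with $\zeta(x)=\bar\varphi$. Along the identity we drop $\gamma$ and write
$$\partial_q=\xi-W/\hbar,\qquad q=W\otimes1+\xi(x).$$
An *admissible operator* on $F_V$ is one of the form $D=-\hbar\Delta+\partial_q$ with $|q|=1$. We write $D_0$ for its arity-preserving part.

**Lemma 2.2.** *Let $Z=Y+O(2)$ in $F_V\otimes V$.*

*(a) If $\varphi=O(n)$, then $\partial_\varphi^\gamma$ raises arity by at least $n-1$ and sends $Z$ to $-\varphi_n/\hbar+O(n+1)$. If $|\varphi|=0$, the same holds for $G_{\gamma+\varphi}-G_\gamma$.*

*(b) For admissible operators, $D^2=\partial_{q'}$ and $D_UG_\gamma-G_\gamma D_V=\partial_\varphi^\gamma$ for some regular $q'$ and $\varphi$.*

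*Proof.* Part (a) follows by evaluating on $1$, on $x$, and on terms of arity at least two. For (b), we have
$$D^2=\big(\xi^2-\hbar[\Delta,\xi]+\{W,-\}\big)-\hbar^{-1}(\xi W-\hbar\Delta W),$$
and the first parenthesis is a derivation of both operations. Next,
$$e^{w/\hbar}De^{-w/\hbar}=-\hbar\Delta+\xi+\{w,-\}-\hbar^{-1}\big(W+\xi w-\hbar\Delta w+\tfrac12\{w,w\}\big)$$
is admissible. So it suffices to treat $w=0$. That case holds because $\Delta g-g\Delta$ is a $g$-derivation of both operations. ♮

In particular, an operator $\partial_\varphi^\gamma$ that kills such a $Z$ is zero. We call $D_UG_\gamma-G_\gamma D_V$ the *defect* of $G_\gamma$.

### 2.4 Models

The *linear part* of an admissible $D$ is the $R$-linear map $\kappa$ on $V[[\hbar]]$ with $\kappa1=0$ and $q_1=-\kappa x$. Equivalently, $(D+\kappa)Y=O(2)$. If $D^2=0$ then $\kappa^2=0$.

**Definition 2.3.** A *model* is a pointed space $V$ with an admissible operator $D$ such that $D^2=0$ and $1$ is not $\kappa$-exact modulo $\hbar$. It is *minimal* if $\kappa\equiv0$ modulo $\hbar$. A *morphism* $a:U\to V$ is a substitution $a^*:F_V\to F_U$ with zero defect. It is a *weak equivalence* if its linear part $a_1$ is a quasi-isomorphism.

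A weak equivalence between minimal models has invertible linear part, so it is an isomorphism.

Let $D$ be admissible on $F_U$, let $C$ be a binary QFT algebra, and let $\Theta\in(F_{U,+}\otimes C)^0[[\hbar]]$. By (2.1),
$$(D+K)e^{-\Theta/\hbar}=-\frac1\hbar e^{-\Theta/\hbar}\,\mathcal R,\tag{2.4}$$
where
$$\mathcal R=W\otimes1+(\xi-\hbar\Delta)\Theta+\tfrac12\{\Theta,\Theta\}+\sum_{n\ge1}\frac1{n!}\ell_n(\Theta,\dots,\Theta).$$
The element $\mathcal R$ is regular. We call $\Theta$ a *solution* if $\mathcal R=0$.

**Proposition 2.4.** *There is a functor $B$ from binary QFT algebras to models with the following properties. The model $BC$ has underlying space $C$ and linear part $K$, and $Bp$ has linear part $p$. The symbols of morphisms $U\to BC$ are exactly the solutions $\Theta$. Composition with $Bp$ sends $e^{-\Theta/\hbar}$ to $p(e^{-\Theta/\hbar})$.*

*Proof.* Choose $\bar C$, and define $D_C$ by
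$$q=-\tfrac12\{x,x\}-\sum_{n\ge1}\frac1{n!}\ell_n(x,\dots,x).$$
Then $x$ is a solution, so $D_C^2e^{-x/\hbar}=(D_C+K)^2e^{-x/\hbar}=0$. Since $e^{-x/\hbar}=Y+O(2)$, Lemma 2.2 gives $D_C^2=0$.

For any $\Theta$ we have $G_\Theta e^{-x/\hbar}=e^{-\Theta/\hbar}$. Hence
$$(D_U+K)e^{-\Theta/\hbar}=(D_UG_\Theta-G_\Theta D_C)e^{-x/\hbar}.$$
By Lemma 2.2, this vanishes exactly when the defect does.

By (2.2), $p(e^{-x/\hbar})$ is the exponential of a regular element, which is a solution because $p$ is a cochain map. This solution defines $Bp$. Substitutions commute with $p$, which gives the last assertion and functoriality. ♮

## 3. The master equation for correlators of all levels

In this section we solve the master equation and define towers. Fix $C$, and let $F=F_H$.

We use the following facts about the quantized retract [P, §4.1]. The differential $\kappa$ is pointed and divisible by $\hbar$. The maps $f$ and $h$ are pointed cochain maps, and
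$$hf=1,\qquad 1-fh=Ks+sK,\qquad sf=0.$$
The map $s$ takes values in $(\operatorname{Im}s^{(0)})[[\hbar]]$, and both $s$ and $h$ vanish on that subspace.

### 3.1 The normalized solution

**Definition 3.1.** The *master equation of all levels* is the system
$$e^{-\Theta/\hbar}=fZ-\frac1\hbar(D+K)\Sigma,\qquad(D+\kappa)Z=0,\tag{3.1}$$
where $Z=1-T/\hbar$ and $D=-\hbar\Delta+\partial_q$. The unknowns are $q,T\in F_+\otimes H$ of degrees $1,0$, and $\Theta,\Sigma\in F_+\otimes C$ of degrees $0,-1$. A solution is *normalized* if:

- $q$ and $\Theta$ are regular;
- $T-x$ and $\Sigma$ are polar and $O(2)$;
- $\Sigma$ takes values in $\operatorname{Im}s^{(0)}$.

The degree bound comes from the lattice
$$\Lambda=\prod_{n,k}\hbar^{k-n}F_{n,k}[[\hbar]]=\prod_j\hbar^{-j}\hat S^j(\mathfrak g)[[\hbar]].$$
It is the complete $R$-algebra generated by $\hbar^{-1}\mathfrak g$, and it contains $\hbar^{-1}F_+[[\hbar]]$. Every admissible operator preserves $\Lambda$. Indeed, $\Delta$ lowers $j$ by one, $\xi$ maps $\mathfrak g$ into $F_+[[\hbar]]$, and $W/\hbar\in\Lambda$.

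**Theorem 3.2.** *The system (3.1) has a unique normalized solution. It satisfies $T\in\hbar\Lambda\otimes H$ and $\Sigma\in\hbar\Lambda\otimes C$. The operator $D$ makes $H$ a minimal model, and $\Theta$ defines a weak equivalence $i:H\to BC$ with linear part $f$.*

*Proof.* In arity one the equations force $\Theta_1=fx$ and $q_1=-\kappa x$. Let $n\ge2$, and suppose the system is solved below arity $n$ with $T$ and $\Sigma$ in the stated lattices. Set all higher components to zero, and consider the errors
$$E=-\hbar e^{-\Theta/\hbar}+\hbar fZ-(D+K)\Sigma,\qquad E'=-\hbar(D+\kappa)Z.$$
Both are $O(n)$. Write $d$ for $D_0+K$ or $D_0+\kappa$, as appropriate. By Lemma 2.2(a), the equations for the components of arity $n$ are
$$\Theta_n=fT_n+d\Sigma_n-E_n,\qquad q_n=-dT_n-E'_n.\tag{3.2}$$
We must choose polar $T_n$ and $\Sigma_n$ that make both right sides regular.

Since $D^2Z=(D+\kappa)^2Z=O(n)$, the symbol of $D^2$ is $O(n)$. As $\Sigma=O(2)$, it follows that $D^2\Sigma=O(n+1)$. By (2.4),
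$$(D+K)E=e^{-\Theta/\hbar}\mathcal R-fE'-D^2\Sigma .$$
Hence $\mathcal R=O(n)$, and
$$dE_n=\mathcal R_n-fE'_n .\tag{3.3}$$
Now put
$$T_n=(hE_n)_-,\qquad\Sigma_n=(sE_n)_-.\tag{3.4}$$
Since $D_0$ anticommutes with $s$, we have $1=fh+ds+sd$. Using (3.3) and $sf=0$, we get $E_n=fhE_n+dsE_n+s\mathcal R_n$. Applying $h$ to (3.3) gives $dhE_n=h\mathcal R_n-E'_n$. So (3.2) becomes
$$\Theta_n=-f(hE_n)_+-d(sE_n)_+-s\mathcal R_n,\qquad q_n=d(hE_n)_+-h\mathcal R_n .$$
Both are regular.

For uniqueness, apply $h$ and $s$ to the first equation of (3.2). A normalized $\Sigma_n$ satisfies $h\Sigma_n=s\Sigma_n=0$, and therefore $hd\Sigma_n=0$ and $sd\Sigma_n=\Sigma_n$. Taking polar parts gives (3.4).

For the lattice bound, $e^{-\Theta/\hbar}$, $fZ$ and $\Sigma/\hbar$ lie in $\Lambda\otimes C$, so $E\in\hbar\Lambda\otimes C$. The maps $h$ and $s$ preserve this condition, and so does taking polar parts. This completes the induction.

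The induction also showed that $\mathcal R$ and the symbol of $D^2$ are $O(n)$ for every $n$, so both vanish. Proposition 2.4 now gives $i$. ♮

*Proof of Theorem 1.1.* Define $\pi_n^{-k}$, $\eta_n^{-k-1}$ and $\Pi_n^{-k}$ to be $(-\hbar)^{n-1-k}$ times the $(n,k)$ components of
$$T,\qquad\Sigma,\qquad-\hbar e^{-\Theta/\hbar}-D\Sigma,$$
respectively. They are regular by the lattice bound. The first equation of (3.1) reads
$$\Pi_n^{-k}=f\pi_n^{-k}+K\eta_n^{-k-1},$$
and applying $\mathfrak c$ gives the factorization. For $n\ge2$ the component $T_{n,k}$ is polar, so $\pi_n^{-k}$ is a polynomial of degree at most $n-2-k$. ♮

**Remark 3.3.** Modulo positive levels, $F$ is the power series ring on $\bar H^*$. Adjoin a variable $t^0$ dual to $1$. Replace $\Theta$ by $\Theta+t^0\otimes1$, and multiply $Z$ and $\Sigma$ by $e^{-t^0/\hbar}$. Then $\xi-W/\hbar$ acts as the vector field $\xi+W\partial/\partial t^0$, and (3.1) becomes the generating form of Park's level zero equation [P, §5.1]. Park's solution obeys the same normalization, so the uniqueness argument above identifies it with ours. The factor $e^{-t^0/\hbar}$ expresses his unit rule $\pi_{n+1}(v_1,\dots,v_n,1)=\pi_n(v_1,\dots,v_n)$.

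### 3.2 Towers

**Definition 3.4.** A *tower* on a pointed space $H$ consists of a pointed differential $\kappa$ on $H[[\hbar]]$ divisible by $\hbar$, and an element $T\in\hbar\Lambda\otimes H$ of degree zero with $T-x$ polar and $O(2)$. We require that $Z=1-T/\hbar$ satisfy
$$(D+\kappa)Z=0$$
for some admissible $D$.

By Lemma 2.2, this $D$ is unique and $D^2=0$. So a tower determines a minimal model. An *isomorphism of towers* is an isomorphism of these models. The next lemma says that an isomorphism matches the correlators up to exact terms.

**Lemma 3.5.** *If $a:H\to H'$ is an isomorphism of towers, then $a^*Z'-a_1Z$ is $(D+\kappa')$-exact.*

*Proof.* The difference is closed and $O(2)$. For $n\ge2$, filter $(F_n\otimes H')((\hbar))$ by level. Since $\hbar$ is invertible, (2.3) shows that this complex is acyclic for $D_0+\kappa'$. A primitive can therefore be found arity by arity. ♮

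## 4. Recovering an algebra from its tower

The purpose of this section is to construct a left adjoint of $B$ and to deduce the classification.

### 4.1 The dual of the lattice

Let $U$ be a model. Let $\rho$ multiply the component in $\hat S^j(\mathfrak g)$ by $(-\hbar)^j$. For every graded space $X$, this gives an isomorphism
$$\rho:\Lambda\otimes X\longrightarrow\mathrm{Hom}(S(\mathfrak g^\vee),X)[[\hbar]].$$
When $X$ is an algebra, $\rho$ takes products to convolutions. Since $D$ preserves $\Lambda$, there is a unique differential $K_U$ on $S(\mathfrak g^\vee)[[\hbar]]$ with
$$\rho(Du)=-(-1)^{|u|}\rho(u)\circ K_U .$$
Put $\Omega U=(S(\mathfrak g^\vee),K_U)$.

**Proposition 4.1.** *(a) $\Omega U$ is a binary QFT algebra. Its part of arity at most one is $(U[[\hbar]],\kappa)$, and the inclusion of this part is a quasi-isomorphism. If $U$ is minimal, then $\Omega U$ is semi-free.*

*(b) The rule $\Theta\mapsto\rho(e^{-\Theta/\hbar})$ is a bijection from morphisms $U\to BC$ to morphisms $\Omega U\to C$, natural in $C$. Under it, weak equivalences correspond to quasi-isomorphisms.*

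*Proof.* (a) Write $W=\sum_{j\ge1}W^{[j]}$ with $W^{[j]}\in\hat S^j(\mathfrak g)[[\hbar]]$. Likewise write $\xi=\sum_{j\ge1}\xi^{[j]}$, where $\xi^{[j]}$ is a derivation of the product that maps $\mathfrak g$ to $\hat S^j(\mathfrak g)[[\hbar]]$. Then
$$\rho D\rho^{-1}=\Delta+\sum_{j\ge1}(-\hbar)^{j-1}\big(\xi^{[j]}+W^{[j]}\big).$$
The transpose of $\Delta$ is a derivation of $S(\mathfrak g^\vee)$. The transposes of $\xi^{[j]}$ and of multiplication by $W^{[j]}$ are differential operators of order at most $j$ that kill $1$. So $K_U^{(i)}$ has order at most $i+1$, and $K_U1=0$.

The operator $K_U$ does not raise arity. The map $\rho(Y)$ is the projection onto arity at most one, so the relation $(D+\kappa)Y=O(2)$ says that $K_U$ restricts to $\kappa$ there.

For $n\ge2$, consider the subquotient of arity $n$ modulo $\hbar$. Its differential is the transpose of $\Delta$, up to sign, plus a term that preserves level. It is acyclic by (2.3) and the finite filtration by level. The arity filtration is exhaustive, so the inclusion of $U$ is a quasi-isomorphism. In particular $1$ is not classically exact.

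If $U$ is minimal, $K_U^{(0)}$ sends each generator to a polynomial in generators of smaller arity.

(b) Every pointed map $\Omega U[[\hbar]]\to C[[\hbar]]$ of degree zero is $\rho(e^{-\Theta/\hbar})$ for a unique $\Theta\in\hbar\Lambda\otimes C$ of degree zero and positive arity. Its convolution logarithm is $(-\hbar)^{j-1}\Theta$ on $S^j(\mathfrak g^\vee)$. By Lemma 2.1, the map is $\hbar$-compatible exactly when $\Theta$ is regular. By the definition of $K_U$, it is a cochain map exactly when $(D+K)e^{-\Theta/\hbar}=0$.

Proposition 2.4 gives the bijection and its naturality. The restriction of the map to $U[[\hbar]]$ is the linear part of $\Theta$, so the last assertion follows from (a). ♮

### 4.2 A lifting lemma

**Lemma 4.2.** *Let $e:U\to U'$ be a weak equivalence of models whose linear part is injective modulo $\hbar$, and let $a:U\to V$ be a morphism.*

*(i) There is a morphism $\tilde a:U'\to V$ with $\tilde ae=a$.*

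*(ii) Suppose that $p:V\to V'$ has linear part surjective modulo $\hbar$, and that $b:U'\to V'$ satisfies $be=pa$. Then $\tilde a$ can be chosen so that also $p\tilde a=b$.*

*Proof.* We prove (ii). For (i), omit every condition involving $V'$.

Put $X_n(U',V)=(F_{U',n}\otimes V)[[\hbar]]$, with differential $d=D_0+\kappa_V$. The linear parts of $e$ and $p$ give a cochain map
$$(e_1^*,p_1):X_n(U',V)\longrightarrow X_n(U,V)\times_{X_n(U,V')}X_n(U',V').$$
Over $R$, the map $e_1$ is split injective and $p_1$ is split surjective. So the displayed map is onto, and its kernel $N_n$ is topologically free with
$$N_n/\hbar N_n=\mathrm{Hom}\big(F^\vee_{U',n}/F^\vee_{U,n},\ \ker p_1^{(0)}\big).$$
The first argument is acyclic by the Künneth formula. Hence $N_n$ is acyclic.

We build the symbol $\gamma$ of $\tilde a$ by induction on arity. Let $G=G_\gamma$, and let $\Phi$ be its defect, with symbol $\varphi$. Suppose that $\varphi=O(n)$, and that the symbols of $e^*G$ and $Gp^*$ agree with those of $a$ and $b$ below arity $n$. This is vacuous for $n=1$.

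Add to $\gamma$ an element $\delta\in X_n(U',V)$ of degree zero. Evaluate on $Y$ and use Lemma 2.2(a), together with $D_VY=-\kappa_VY+O(2)$. Nothing changes below arity $n$. In arity $n$, the symbols of $e^*G$, $Gp^*$ and $\Phi$ change by $e_1^*\delta$, $p_1\delta$ and $d\delta$, respectively.

Since $be=pa$, the two discrepancies with $a$ and $b$ in arity $n$ form an element of the fibre product. A first choice of $\delta$ removes them. After this, $e^*\Phi$ and $\Phi p^*$ are the defects of substitutions that agree with morphisms through arity $n$. Hence $\varphi_n\in N_n$.

Evaluating $D_{U'}\Phi+\Phi D_V=0$ on $Y$ gives $d\varphi_n=0$. So $\varphi_n=-d\delta$ for some $\delta\in N_n$, and adding this $\delta$ completes the step. ♮

A weak equivalence from a minimal model has linear part injective modulo $\hbar$. By (i), it has a left inverse, which is again a weak equivalence.

### 4.3 The classification

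*Proof of Theorem 1.2.* (1) Let $p:C\to C'$ be a quasi-isomorphism. Let $i:H\to BC$ and $i':H'\to BC'$ be given by Theorem 3.2, and let $r'$ be a left inverse of $i'$. Then
$$r'\circ Bp\circ i:H\to H'$$
is a weak equivalence of minimal models, hence an isomorphism. Taking $p$ to be the identity shows that the choices do not matter.

Conversely, let $a:H\to H'$ be an isomorphism. By Proposition 4.1(b), $i$ and $i'a$ correspond to quasi-isomorphisms
$$C\longleftarrow\Omega H\longrightarrow C'.$$

(2) Given a tower on $H$, take $C=\Omega H$. The identity of $C$ corresponds to a weak equivalence $H\to BC$. Compose it with a left inverse of the map from the tower of $C$ to $BC$. The result is an isomorphism of towers.

(3) By Proposition 4.1(b), $\Omega$ extends to a left adjoint of $B$. The unit and counit correspond to identity maps, so they are a weak equivalence and a quasi-isomorphism. The functor $B$ takes quasi-isomorphisms to weak equivalences. By naturality of the unit, $\Omega$ takes weak equivalences to quasi-isomorphisms. The two functors therefore induce inverse equivalences of the localizations. ♮

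## 5. When does the tower decide physical equivalence?

In this section we strengthen quasi-isomorphism to homotopy equivalence for semi-free algebras.

### 5.1 Homotopies

The algebra $C[\tau,d\tau]=C\otimes\Bbbk[\tau,d\tau]$, with differential $K+d_\tau$, is a binary QFT algebra. The inclusion of constants and the evaluations $\mathrm{ev}_0,\mathrm{ev}_1$ are quasi-isomorphisms.

A *homotopy* between two morphisms $M\to C$ is a morphism $M\to C[\tau,d\tau]$ with these two evaluations. Let $\simeq$ be the equivalence relation that homotopies generate, and let $[M,C]$ be the set of classes. The relation is compatible with composition on both sides. Morphisms $U\to BC$ are called homotopic when the corresponding morphisms $\Omega U\to C$ are.

Writing a homotopy as $p(\tau)+d\tau\,\lambda(\tau)$ gives a homotopy pair in the sense of [P, §2.4]. The only difference is that we let the degree in $\tau$ depend on the argument and on the order in $\hbar$. A uniform bound would exclude even the substitution $y\mapsto y+\tau$ on a polynomial algebra.

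**Lemma 5.1.** *(a) Let $e:U\to U'$ be as in Lemma 4.2. If $b_0,b_1:U'\to BC$ satisfy $b_0e=b_1e$, then $b_0\simeq b_1$.*

*(b) For every model $U$, the functor $[\Omega U,-]$ takes quasi-isomorphisms to bijections.*

*Proof.* (a) A morphism to $B(C\times C)$ is a pair of morphisms to $BC$. Apply Lemma 4.2(ii) to the map $B(C[\tau,d\tau])\to B(C\times C)$, with $a$ the constant homotopy and $b=(b_0,b_1)$.

(b) Let $p:C\to C'$ be a quasi-isomorphism, and take $i:H\to BC$ from Theorem 3.2. Let $r$ be a left inverse of $Bp\circ i$, and put $j=ir:BC'\to BC$.

The composite $j\circ Bp$ fixes $i$, and $Bp\circ j$ fixes $Bp\circ i$. By (a), both composites are homotopic to the identity. Also, $j\circ B\mathrm{ev}_0$ and $j\circ B\mathrm{ev}_1$ agree on $BC'\to B(C'[\tau,d\tau])$, so they are homotopic by (a). Thus composition with $j$ respects homotopies, and it inverts the map induced by $p$. ♮

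### 5.2 Semi-free algebras

**Lemma 5.2.** *If $M=S(P)$ is semi-free, the counit $\varepsilon:\Omega BM\to M$ has a right inverse that is a morphism of binary QFT algebras.*

*Proof.* The counit is $\rho(e^{-x/\hbar})$. It is a surjective algebra map, independent of $\hbar$, and a quasi-isomorphism. Its kernel $J$ is therefore an ideal that is acyclic for $K^{(0)}$. Lifting one generator at a time gives a section $\sigma^{(0)}$ of the classical dg algebras.

Regard $J$ as an $M$-module through $\sigma^{(0)}$. Let $\mathcal D_r\subset\mathrm{Hom}(M,J)$ be the subcomplex of differential operators of order at most $r$ that kill $1$. By Taylor's formula, these are the maps $\sigma^{(0)}*\nu$ with $\nu$ valued in $J$ and supported on $\bigoplus_{1\le j\le r}S^jP$.

The quotient $\mathcal D_r/\mathcal D_{r-1}$ is the complex of $M$-linear maps to $J$ from the $r$th symmetric power of the Kähler differentials of $M$. That module is semi-free and $J$ is acyclic, so the quotient is acyclic. Hence every $\mathcal D_r$ is acyclic.

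Suppose that $\sigma$ is an $\hbar$-compatible map with classical limit $\sigma^{(0)}$, that $\varepsilon\sigma=1$, and that $\Phi=K\sigma-\sigma K$ is divisible by $\hbar^m$. For $m=1$ we can take $\sigma=\sigma^{(0)}$. The map $\Phi$ takes values in $J[[\hbar]]$, and its leading coefficient $\Phi^{(m)}$ is a cocycle.

Write $\Phi=\sigma*\chi$. By (2.1), (2.2) and the derivative of (2.2),
$$\Phi(e^{-\theta/\hbar})=\hbar^{-1}\sigma(e^{-\theta/\hbar})\cdot(\text{a regular element}).$$
For $\theta$ with values in $P$, the element $e^{-\theta/\hbar}$ is group-like. It follows that $\chi$ is divisible by $\hbar^{j-1}$ on $S^jP$. Since $\chi$ is also divisible by $\hbar^m$, we get $\Phi^{(m)}=\sigma^{(0)}*\chi^{(m)}\in\mathcal D_{m+1}$.

Choose $\sigma^{(0)}*\nu\in\mathcal D_{m+1}$ with coboundary $-\Phi^{(m)}$, and put
$$\sigma'=\sigma*\exp_*(\hbar^m\nu).$$
This map is $\hbar$-compatible by Lemma 2.1, because $\nu$ is supported on $j\le m+1$. It satisfies $\varepsilon\sigma'=1$, and $K\sigma'-\sigma'K$ is divisible by $\hbar^{m+1}$. The corrections converge $\hbar$-adically to the required morphism. ♮

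*Proof of Theorem 1.3.* For semi-free $M$, Lemma 5.2 makes $[M,-]$ a retract of $[\Omega BM,-]$. By Lemma 5.1(b), it takes quasi-isomorphisms to bijections.

Let $p:M\to M'$ be a quasi-isomorphism of semi-free algebras. Surjectivity of $[M',M]\to[M',M']$ gives $p'$ with $pp'\simeq1$. Injectivity of $[M,M]\to[M,M']$ then gives $p'p\simeq1$. So $p$ is a homotopy equivalence. Homotopy equivalences are quasi-isomorphisms and $\Omega H$ is semi-free, so the first assertion follows from Theorem 1.2(1).

The free energy of $(C,\mathfrak c)$ is the symbol of $B\mathfrak c\circ i$. Thus an isomorphism $a:H\to H'$ identifies the free energies up to homotopy precisely when
$$B\mathfrak c'\circ i'\circ a\simeq B\mathfrak c\circ i.\tag{5.1}$$

Suppose $p:C\to C'$ is a quasi-isomorphism with $\mathfrak c'p\simeq\mathfrak c$. Take $a=r'\circ Bp\circ i$ as in §4.3. Lemma 5.1(a) gives $i'r'\simeq1$, and (5.1) follows.

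Conversely, assume (5.1). The morphisms $u:\Omega H\to C$ and $u':\Omega H\to C'$ corresponding to $i$ and $i'a$ are homotopy equivalences, and $\mathfrak c'u'\simeq\mathfrak cu$. Composing $u'$ with a homotopy inverse of $u$ gives a physical equivalence.

For the last assertion, take $C=\Bbbk[y]/(y^2)$ with $K=0$, and $C'=\Bbbk[y,z]$ with $|y|=0$, $|z|=-1$ and $K=y^2\partial/\partial z$. Use the augmentations as expectations. The projection $C'\to C$ is a quasi-isomorphism preserving them, so the towers and free energies match. But the classical limit of any morphism $C\to C'$ sends $y$ to a square-zero element of $\Bbbk[y]$, hence to $0$. No such morphism is a homotopy equivalence. ♮

## 6. The anomaly-free case

We now assume $\kappa=0$. Write
$$T=x-\hbar^{-1}m+(\text{higher poles}).$$
Thus $m_{n,k}$ is the coefficient of $(-\hbar)^{n-2-k}$ in $\pi_n^{-k}$.

**Proposition 6.1.** *For every tower with $\kappa=0$ we have $q=-\Delta m$. In particular, $q$ does not depend on $\hbar$, and $D$ raises level.*

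*Proof.* The equation $DZ=0$ reads
$$q+\xi(T-x)-WT/\hbar=\hbar\Delta T.\tag{6.1}$$
We have $q_1=0$. Suppose $q$ is independent of $\hbar$ below arity $n$. Then $\xi(T-x)-WT/\hbar$ is polar in arity $n$. Taking regular parts gives $q_n=-\Delta m_n$. ♮

**Remark 6.2.** Since $D$ raises level, $\Pi_n^0$ is Park's correlator, and the level zero part of $\Theta$ is his distinguished $sL_\infty$-quasi-isomorphism. The level one part of (6.1) is his differential equation for $T$.

The exact term in Lemma 3.5 has no part of level zero, so there $a^*Z'=a_1Z$. This describes how the flat $F$-manifold depends on the choice of $f$. It changes by an automorphism of $H[[\hbar]]$, as in [Bar, DSV2].

If $H$ is concentrated in degree zero, as for an isolated singularity, all positive levels of $T$ vanish for degree reasons. In that case Theorem 1.2 shows that Park's correlators already determine $C$ up to quasi-isomorphism.

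*Proof of Theorem 1.4.* Let $\bar H$ have a basis $e_1,\dots,e_n,e$ with $|e_i|=-2$ and $|e|=-2n-k$. Let $x^1,\dots,x^n,y$ be the dual variables. Put
$$\mu=\{x^1,\{x^2,\dots\{x^k,x^{k+1}\}\dots\}\}\;x^{k+2}\cdots x^n\in F_{n,k},$$
where $\mu=x^1\cdots x^n$ if $k=0$.

The element $\mu$ has $n-k\ge2$ factors. The terms of $\Delta\mu$ are nonzero and group the variables into distinct partitions, so $\Delta\mu\neq0$. Take
$$T=x+\hbar^{-1}\mu\otimes e,\qquad q=\Delta\mu\otimes e.$$
Here $W=0$ and $\xi\mu=0$, so (6.1) holds. This is a tower. It differs from the tower $T=x$, $q=0$ only in $\pi_n^{-k}$.

Consider any isomorphic tower $(\kappa',T')$. Its underlying pointed space can be identified with $H$, and $\kappa'=0$. The ideal $F_+$ lies in degrees at least $2$ and has nothing in degree $3$. So the isomorphism has $w=0$, and $W'=0$ and $\xi'x^i=0$.

Modulo $\hbar$, the isomorphism $g$ acts on the $x^i$ by an invertible linear map. It sends $y$ to $cy$ plus an expression in the $x^i$, with $c\ne0$. The relation $\xi'g=g\xi$ then gives, modulo $\hbar$,
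$$c\,\xi'(y)=g(\Delta\mu).$$
The right side is a nonzero element of $F_{n,k+1}$. By Proposition 6.1, $m'_{n,k}\ne0$.

So $\pi_n^{-k}$ has degree exactly $n-2-k$ in every isomorphic tower. In particular, our tower is not isomorphic to $T=x$. By Theorem 1.2, the algebra $\Omega H$ has the required properties. ♮
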